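\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\rn}{\mathbb R}
\newcommand{\cn}{\mathbb C}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\liek}{\mathfrak k}
\newcommand{\liem}{\mathfrak m}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\newcommand{\eu}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\zbar}{\bar z}
\newcommand{\ov}{\overline}
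\newcommand{\wh}{\widehat}

\begin{document}

\title{Free boundary minimal discs in compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the minimal discs in a compact symmetric space which have free boundary on the exponential of a symmetric $R$-space; such submanifolds are the higher rank counterparts of the small hyperspheres of a sphere. We show that every such disc extends to a harmonic $2$-sphere, and that one explicit dressing transformation produces all the discs from the harmonic spheres with a mirror symmetry. It follows that their areas are quantized. For discs lying in a matrix ball of a complex Grassmannian, we prove a uniqueness theorem of the type found by Nitsche and by Fraser and Schoen: they are all given by pairs of Blaschke--Potapov products. This fails for discs which leave the ball.
\end{abstract}

\maketitle

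\section{Introduction}

Let $\Sigma$ be a submanifold of a Riemannian manifold $N$, and let $D$ be a closed disc. A \emph{free boundary disc for $\Sigma$} is a smooth harmonic map $u:D\to N$ such that $u(\pa D)\subset\Sigma$ and the normal derivative of $u$ along $\pa D$ is orthogonal to $\Sigma$. These maps are the critical points of the energy among all maps $(D,\pa D)\to(N,\Sigma)$. They are weakly conformal, so the non-constant ones are branched minimal discs whose energy $E(u)$ is their area.

J.~C.~C.\ Nitsche \cite{nitsche} proved that the free boundary minimal discs in a Euclidean $3$-ball are flat. A.~Ros and R.~Souam \cite{ros-souam} treated the other $3$-dimensional space forms, and A.~Fraser and R.~Schoen \cite{fraser-schoen} showed that, in a ball of constant curvature of any dimension, the discs are totally geodesic; see also \cite{millot-sire}. We consider the problem of classifying the discs when the space form is replaced by a compact symmetric space of arbitrary rank.

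The submanifolds which replace the geodesic spheres are the following. Let $N$ be a simply connected compact symmetric space, with Cartan decomposition $\lieg=\liek\oplus\liem$ at a point $o$. Let $\xi\in\liem=T_oN$ be a non-zero vector with $(\ad\xi)^3=-\ad\xi$. Its orbit $\RR\subset\liem$ under the connected isotropy group is called a \emph{symmetric $R$-space}. Set
\begin{equation}\label{Sigma}
\Sigma_\rho=\exp_o(\rho\RR),\qquad p_\rho=\exp_o(\rho\xi)\qquad(0<\rho<\pi).
\end{equation}
When $N$ is the unit sphere, $\Sigma_\rho$ is the geodesic sphere of radius $\rho$. Other examples are the conjugacy classes of $\mathrm{SU}(n)$ with two eigenvalues, and a family of Cayley planes in $E_6/F_4$. By work of H.~Naitoh (see \cite{naitoh,bent}), if $N$ is irreducible of rank at least two, every extrinsically symmetric submanifold which is not totally geodesic has the form \eqref{Sigma}; we shall not use this fact. The middle member $\Sigma_{\pi/2}$ is a component of the fixed set of an involutive isometry $r$ of $N$.

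We take $D$ to be the closure of the upper half-plane in $S^2=\cn\cup\{\infty\}$. Since $\Sigma_\rho$ is an orbit, nothing is lost by assuming that $u(0)=p_\rho$. We prove the following.

\begin{theorem}\label{th:main}
Let $0<\rho<\pi$.
\begin{enumerate}
\item[(i)] Every free boundary disc for $\Sigma_\rho$ extends to a harmonic map $S^2\to N$.
\item[(ii)] Dressing by the loop \eqref{delta} gives a bijection $v\mapsto u_\rho$ from the set of harmonic maps $v:S^2\to N$ satisfying
\begin{equation}\label{mirror}
v(0)=p_{\pi/2},\qquad v(\zbar)=r(v(z)),
\end{equation}
to the set of free boundary discs for $\Sigma_\rho$ which send $0$ to $p_\rho$.
\item[(iii)] The area of the disc $u_\rho$ is
\[
\alpha\sin^2(\rho/2)+\beta\cos^2(\rho/2),
\]
where $\alpha$ and $\beta$ depend only on $v$, their sum is $E(v)$, and each of them is a finite, possibly empty, sum of energies of harmonic $2$-spheres in $N$.
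\end{enumerate}
\end{theorem}

Thus the twistor and uniton descriptions of harmonic spheres \cite{burstall-guest,burstall-rawnsley,uhlenbeck} apply to free boundary discs. As the energies of harmonic spheres are quantized \cite{burstall-rawnsley}, so are the areas of the discs. For $\rho=\pi/2$, parts (i) and (ii) are the classical reflection principle. For other $\rho$, we know of no earlier classification in an irreducible space of rank greater than one.

The theorem of Fraser and Schoen concerns discs inside a ball. Let $N=G_n(\cn^{2n})$ be the Grassmannian of $n$-planes in $\cn^{2n}$, and identify an $n\times n$ matrix $Z$ with its graph. Then, for a suitable $\xi$, we have $\Sigma_\rho=\tan(\rho/2)\,\mathrm U(n)$. This is the set of extreme points of the \emph{matrix ball} $\mathcal B_\rho=\{Z:\|Z\|\le\tan(\rho/2)\}$, where $\|\cdot\|$ is the operator norm. By a \emph{Blaschke--Potapov product} we mean a square matrix of rational functions which has no poles in $D$ and is unitary on $\pa D$.

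\begin{theorem}\label{th:ball}
Let $0<\rho<\pi/2$. The free boundary discs for $\Sigma_\rho\subset G_n(\cn^{2n})$ which lie in $\mathcal B_\rho$ are precisely the maps
\begin{equation}\label{BP}
Z=\tan(\rho/2)\;U_1\begin{pmatrix}B_1&0\\0&B_2^{\,*}\end{pmatrix}U_2\,,
\end{equation}
where $U_1,U_2\in\mathrm U(n)$ are constant and $B_1$, $B_2$ are Blaschke--Potapov products whose sizes add up to $n$.
\end{theorem}

For $n\ge2$, there are further discs which leave the ball, see Example \ref{ex:principal}.

Our method is to turn the boundary condition into a reality condition on Uhlenbeck's extended solution, by means of a reflection which depends on the spectral parameter. Reflection matrices of this kind go back to Sklyanin \cite{sklyanin}, and the idea of continuing a solution across a boundary by a B\"acklund transformation appears in \cite{bikbaev-tarasov}. Reflection matrices for $\sigma$-models have been used to produce conserved quantities in \cite{gombor,linardopoulos-zarembo,mackay-young}; the closest to ours are the field-dependent ones of the first two of those papers. For the elliptic sinh-Gordon equation, see \cite{kilian-smith}.

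After some preliminaries, we prove parts (i) and (ii) of Theorem \ref{th:main} in \S\ref{sec:reflection}. In \S\ref{sec:area}, we obtain part (iii) by varying $\rho$. In \S\ref{sec:ball}, we show that $\beta=0$ for a disc in the matrix ball, and deduce Theorem \ref{th:ball} by comparing a winding number with a degree.

\section{Preliminaries}

\subsection{The submanifolds $\Sigma_\rho$}\label{subsec:Sigma}
We identify the compact semisimple Lie algebra $\lieg$ with $\ad\lieg\subset\End(\lieg)$, and let $G$ be the identity component of $\Aut(\lieg)$. We write $g\cdot X$ for the value of an endomorphism $g$ at $X\in\lieg^\cn$; thus $g\cdot X=gXg^{-1}$ when $g$ is an automorphism. A bar denotes conjugation with respect to $\lieg$.

The geodesic symmetry at $q\in N$ induces an involution $s_q$ of $\lieg$, whose $(-1)$-eigenspace $\liem_q$ we identify with $T_qN$. The metric of $N$ comes from an invariant inner product $(\cdot,\cdot)$ on $\lieg$, which we extend complex bilinearly. The map $q\mapsto s_q$ is a covering of a connected component of the set of involutions of $\lieg$. We describe a map $u$ into $N$ by the map $\varphi=s_u$; our domains will be simply connected, so $\varphi$ and $u(0)$ determine $u$.

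Put $\sigma=s_o$. For $\eta\in\RR$, let $\lieg_0^\cn$ and $\lieg_\pm$ be the eigenspaces of $\ad\eta$ for the eigenvalues $0$ and $\pm\ii$, and set $\lieg_1=\lieg\cap(\lieg_+\oplus\lieg_-)$. For $w\in\cn^*$, let
\[
\chi_\eta(w)=\exp(-\ii\log w\;\eta)\in G^\cn ;
\]
this acts as $1$ on $\lieg_0$ and as $w^{\pm1}$ on $\lieg_\pm$. Both $\sigma$ and conjugation interchange $\lieg_+$ and $\lieg_-$, so
\begin{equation}\label{chi}
\sigma\chi_\eta(w)\sigma=\chi_\eta(1/w),\qquad \ov{\chi_\eta(w)}=\chi_\eta(1/\ov w).
\end{equation}
The involution at $\exp_o(\rho\eta)$ is $\eu^{2\rho\eta}\sigma=\chi_\eta(\eu^{2\ii\rho})\sigma$; for $\eta=\xi$ we denote it by $s_\rho$. Conjugation by $\sigma$ fixes $s_{\pi/2}$, and $r$ is its lift to an isometry of $N$ fixing $p_{\pi/2}$.

\begin{lemma}\label{le:tangent}
Let $\eta\in\RR$ and $q=\exp_o(\rho\eta)$.
\begin{enumerate}
\item[(i)] We have $T_q\Sigma_\rho=\liem_q\cap\lieg_1$, and $\kappa\mapsto\frac12(\eu^{2\rho\eta}-1)\cdot\kappa$ is an isomorphism from $\liek\cap\lieg_1$ to this space. The normal space is $\liem\cap\lieg_0$.
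\item[(ii)] Let $B\in\liem_q^\cn$. Then $B+\ov B$ is tangent and $\ii(B-\ov B)$ is normal to $\Sigma_\rho$ if and only if
\begin{equation}\label{bc}
\chi_\eta(-1)s_q\cdot\ov B=B.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The Killing field $\kappa\in\liek$ has value $\frac12(1-s_q)\cdot\kappa=\frac12(1-\eu^{2\rho\eta})\cdot\kappa$ at $q$. This is zero for $\kappa\in\lieg_0$, and is $-\sin\rho\;\eu^{\rho\eta}\cdot[\eta,\kappa]$ for $\kappa\in\lieg_1$. Since $\ad\eta$ maps $\liek\cap\lieg_1$ isomorphically to $\liem\cap\lieg_1$, and $\liem_q=\eu^{\rho\eta}\cdot\liem$, we obtain (i). Hence $\chi_\eta(-1)s_q$ is $+1$ on the tangent space and $-1$ on the normal space, which gives (ii).
\end{proof}

\subsection{Extended solutions}
We recall some facts from \cite{uhlenbeck}. Let $M$ be $S^2$ or one of the two closed half-spheres bounded by $\rn\cup\{\infty\}$, and write $z=x+\ii y$. For $u:M\to N$, set
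\[
A=\tfrac12\varphi^{-1}\dd\varphi=A_x\,\dd x+A_y\,\dd y=A_z\,\dd z+A_{\zbar}\,\dd\zbar .
\]
Then $A$ has values in $\liem_u$ and corresponds to $-\dd u$, so the energy density is $2(A_z,A_{\zbar})$. The map is harmonic if and only if
\begin{equation}\label{harmonic}
\pa_{\zbar}A_z+[A_{\zbar},A_z]=0.
\end{equation}
In that case, there is a unique $\Phi:M\times\cn^*\to G^\cn$, holomorphic in $\lambda\in\cn^*$, with
\begin{equation}\label{ext}
\Phi^{-1}\dd\Phi=(1-\lambda^{-1})A_z\,\dd z+(1-\lambda)A_{\zbar}\,\dd\zbar,\qquad\Phi(0,\lambda)=1.
\end{equation}
We call it \emph{the extended solution of $u$}. It has values in $G$ for $|\lambda|=1$, and
\begin{equation}\label{twist}
\Phi(z,1)=1,\qquad\Phi(z,-\lambda)=\varphi(0)\,\Phi(z,\lambda)\,\varphi(z).
\end{equation}
Conversely, if $\Phi$ satisfies \eqref{ext} for some $\lieg$-valued form $A$, then $\Phi(\cdot,-1)$ is harmonic. On the real axis, \eqref{ext} gives $\Phi^{-1}\pa_x\Phi=a_\lambda(A_z)$, where
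\[
a_\lambda(B)=(1-\lambda^{-1})B+(1-\lambda)\ov B .
\]

\subsection{Dressing}
For $0<\epsilon<1$, let $\Lambda^\epsilon$ be the group of smooth maps from the circle $|\lambda|=\epsilon$ to $G^\cn$. Let $\Lambda^\epsilon_+$ consist of those which extend holomorphically to $|\lambda|<\epsilon$. Let $\Omega^\epsilon$ consist of those which extend holomorphically to $\epsilon<|\lambda|<1/\epsilon$, with values in $G$ on the unit circle and value $1$ at $\lambda=1$.

\begin{theorem}[\cite{mcintosh}, see also {\cite[\S2]{burstall-pedit}}]\label{th:iwasawa}
Multiplication $\Omega^\epsilon\times\Lambda^\epsilon_+\to\Lambda^\epsilon$ is a diffeomorphism.
\end{theorem}

(The references treat twisted loops. The above is the case of $G\times G$ twisted by the exchange of factors, with the normalization moved to $\lambda=1$.)

Let $h$ be a holomorphic $G^\cn$-valued map defined near $\lambda=0$, and let $\Phi$ satisfy \eqref{ext}. For small $\epsilon$, factorize
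\begin{equation}\label{dress}
h\Phi=\wh\Phi L,\qquad\wh\Phi(z)\in\Omega^\epsilon,\quad L(z)\in\Lambda^\epsilon_+\,.
\end{equation}
We write $\wh\Phi=h\#\Phi$ and say that it is obtained by \emph{dressing}. By \eqref{dress} and reflection in the unit circle, $\wh\Phi$ is holomorphic on $\cn^*$; it does not depend on $\epsilon$, and $\wh\Phi(0,\lambda)=1$. Further,
\begin{equation}\label{gauge}
\wh\Phi^{-1}\dd\wh\Phi=L\cdot(\Phi^{-1}\dd\Phi)-\dd L\,L^{-1}.
\end{equation}
This has at most a simple pole at $\lambda=0$, with residue of type $(1,0)$; it is real on the unit circle and zero at $\lambda=1$. So $\wh\Phi$ again has the form \eqref{ext}, with
\begin{equation}\label{Az-dress}
\wh A_z=L(z,0)\cdot A_z\,.
\end{equation}
By uniqueness of the factorization, dressing is a group action.

\begin{lemma}\label{le:twist}
Let $\Phi$ be the extended solution of a harmonic map $u$ with $u(0)=p$. Suppose that $h(-\lambda)=s_q\,h(\lambda)\,s_p$ for some $q\in N$. Then $h\#\Phi$ is the extended solution of a harmonic map $\wh u:M\to N$ with $\wh u(0)=q$.
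\end{lemma}

\begin{proof}
By \eqref{twist} and \eqref{dress},
$\wh\Phi(-\lambda)L(-\lambda)=\bigl(s_q\wh\Phi(\lambda)s_q\bigr)\bigl(s_qL(\lambda)\varphi\bigr)$.
Uniqueness gives $\wh\Phi(-\lambda)=s_q\wh\Phi(\lambda)\wh\varphi$, where $\wh\varphi=s_q\wh\Phi(-1)$. On putting $\lambda=-1$, we see that $\wh\varphi^2=1$. Thus $\wh\varphi$ is a harmonic map into the component of $s_q$ in the set of involutions, and it lifts to $N$.
\end{proof}

Finally, for a loop $h$, set $h^\dagger(\lambda)=\sigma\,\ov{h(\ov\lambda)}\,\sigma$. This is an involutive automorphism of $\Lambda^\epsilon$ which preserves both factors in Theorem \ref{th:iwasawa}. For an extended solution, set
\[
\Phi^\dagger(z,\lambda)=\sigma\,\ov{\Phi(\zbar,\ov\lambda)}\,\sigma=\sigma\,\Phi(\zbar,1/\lambda)\,\sigma ;
\]
this is the extended solution of $\sigma\varphi(\zbar)\sigma$. We have
\begin{equation}\label{dagger}
(h\#\Phi)^\dagger=h^\dagger\#\Phi^\dagger .
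\end{equation}

\section{Reflection across $\Sigma_\rho$}\label{sec:reflection}

\subsection{The reflection loop}
With $c=\frac12(\lambda+\lambda^{-1})$, define
\begin{equation}\label{f}
f(\lambda)=\eu^{2\ii\rho}\,\frac{\cos\rho-\ii c\sin\rho}{\cos\rho+\ii c\sin\rho}
=-\eu^{2\ii\rho}\,\frac{1+\lambda^2+2\ii\lambda\cot\rho}{1+\lambda^2-2\ii\lambda\cot\rho}\,.
\end{equation}
This rational function has modulus one on the unit circle, and is identically $1$ when $\rho=\pi/2$. It satisfies
\[
f(0)=-\eu^{2\ii\rho},\qquad f(\lambda)f(-\lambda)=\eu^{4\ii\rho},\qquad\ov{f(\ov\lambda)}=1/f(\lambda).
\]
Near $\lambda=0$, let $\sqrt f$ be the square root with $\sqrt f(0)=\eu^{\ii(\rho-\pi/2)}$, and set
\begin{equation}\label{delta}
\delta=\delta_\rho=\chi_\xi(\sqrt f\,).
\end{equation}
Put $\gamma=\delta^2=\chi_\xi(f)$. From \eqref{chi},
\begin{equation}\label{symmetries}
\delta^\dagger=\delta^{-1},\qquad\delta(-\lambda)=s_\rho\,\delta(\lambda)\,s_{\pi/2}\,,\qquad\gamma(-\lambda)=s_\rho\,\gamma(\lambda)\,s_{-\rho}\,.
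\end{equation}
The reason for the choice of $f$ is the following identity.

\begin{lemma}\label{le:key}
Let $\eta\in\RR$, $q=\exp_o(\rho\eta)$ and $K=\chi_\eta(f)$. Let $B\in\liem_q^\cn$ satisfy \eqref{bc}, and define $\kappa\in\liek\cap\lieg_1$ by $B+\ov B=\frac12(\eu^{2\rho\eta}-1)\cdot\kappa$. Then
\[
2s_q(B+\ov B)=[\kappa,s_q]\qquad\text{and}\qquad K\,a_\lambda(\sigma\cdot\ov B)-a_\lambda(B)\,K=[\kappa,K].
\]
\end{lemma}

\begin{proof}
The first equation follows from $2(B+\ov B)=s_q\kappa s_q-\kappa$. Since $a_\lambda(\sigma\cdot\ov B)=\sigma\cdot a_{1/\lambda}(B)$ and $\sigma\cdot\kappa=\kappa$, the second is equivalent to
\begin{equation}\label{key}
a_\lambda(B)+\kappa=K\sigma\cdot\bigl(a_{1/\lambda}(B)+\kappa\bigr).
\end{equation}
Put $Y=\ii(B-\ov B)\in\liem\cap\lieg_0$, and write $\kappa=\kappa_++\kappa_-$ with $\kappa_\pm\in\lieg_\pm$. Then
\begin{align*}
a_\lambda(B)+\kappa&=\kappa+(1-c)(B+\ov B)-\tfrac{\ii}{2}(\lambda-\lambda^{-1})Y\\
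&=b_+\kappa_++b_-\kappa_--\tfrac{\ii}{2}(\lambda-\lambda^{-1})Y,
\end{align*}
where $b_\pm=\eu^{\pm\ii\rho}(\cos\rho\mp\ii c\sin\rho)$. Replacing $\lambda$ by $1/\lambda$ changes only the sign of the last term. The automorphism $K\sigma$ sends $Y$ to $-Y$ and $\kappa_\mp$ to $f^{\pm1}\kappa_\pm$. Since $f=b_+/b_-$, equation \eqref{key} follows.
\end{proof}

\subsection{Extension to the sphere}
We can now prove Theorem \ref{th:main}(i), in a more precise form.

\begin{proposition}\label{pr:extend}
Let $u$ be a free boundary disc for $\Sigma_\rho$ with $u(0)=p_\rho$. Then $u$ extends to a harmonic map $S^2\to N$ whose extended solution satisfies
\begin{equation}\label{real}
\Phi=\gamma\#\Phi^\dagger .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{le:tangent}, the map $\eta\mapsto\exp_o(\rho\eta)$ is a covering $\RR\to\Sigma_\rho$. So, for $x\in\rn$, we may write $u(x)=\exp_o(\rho\eta(x))$ with $\eta(0)=\xi$. We have $\eta'=[\kappa,\eta]$ for a unique $\kappa(x)\in\liek\cap\lieg_1$, and then $A_x=\frac12(\eu^{2\rho\eta}-1)\cdot\kappa$. The free boundary condition says that $B=A_z$ satisfies \eqref{bc}. Hence, by Lemma \ref{le:key}, $K(x)=\chi_{\eta(x)}(f)$ solves the linear equation
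\begin{equation}\label{lax}
K'=K\,a_\lambda(\sigma\cdot A_{\zbar})-a_\lambda(A_z)\,K,\qquad K(0)=\gamma .
\end{equation}
So does $\Phi^{-1}\gamma\Phi^\dagger$. Therefore
\begin{equation}\label{boundary}
\gamma\,\Phi^\dagger(x)=\Phi(x)\,\chi_{\eta(x)}(f)\qquad(x\in\rn).
\end{equation}
The last factor is holomorphic near $\lambda=0$, so $\gamma\#\Phi^\dagger=\Phi$ on $\pa D$.

Now $\gamma\#\Phi^\dagger$ is smooth on the closed lower half-sphere. By \eqref{symmetries} and Lemma \ref{le:twist}, it is the extended solution of a harmonic map $\wh u$ with $\wh u(0)=p_\rho$, and $\wh u=u$ on $\pa D$. Comparing the coefficients of $\lambda^{-1}$ in $\Phi^{-1}\pa_x\Phi$ shows that $\wh A_z=A_z$ on $\pa D$. Thus $u$ and $\wh u$ fit together to give a $C^1$ map on $S^2$. This is weakly harmonic, and so smooth and harmonic.

Its extended solution satisfies \eqref{real} on the lower half-sphere by construction. Applying $\dagger$ and using \eqref{dagger} and $\gamma^\dagger=\gamma^{-1}$ gives \eqref{real} on $D$.
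\end{proof}

\subsection{The classification}
Equation \eqref{real} involves $\Sigma_\rho$ only through $\rho$ and $\xi$. We show that it nevertheless forces the whole boundary curve to lie in $\Sigma_\rho$.

\begin{proposition}\label{pr:converse}
Let $u:S^2\to N$ be a harmonic map with $u(0)=p_\rho$ whose extended solution satisfies \eqref{real}. Then $u|_D$ is a free boundary disc for $\Sigma_\rho$.
\end{proposition}

\begin{proof}
For $x\in\rn$, set $K(x)=\Phi(x)^{-1}\gamma\,\Phi^\dagger(x)$; this satisfies \eqref{lax}. As a function of $\lambda$ with values in $\End(\lieg^\cn)$, it is holomorphic on $\cn^*$, apart from at most simple poles at the zeros and poles of $f$. By \eqref{real}, it is holomorphic and $G^\cn$-valued near $0$. Being real on the unit circle, it is also holomorphic at $\infty$. So all the $K(x)$, and all the $\chi_\eta(f)$ with $\eta\in\RR$, lie in one finite-dimensional space of rational functions.

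Regard that space as a subspace of the Banach space $\mathcal C$ of continuous maps $S^1\to\End(\lieg^\cn)$, and extend evaluation at $\lambda=0$ to a bounded linear map $e_0:\mathcal C\to\End(\lieg^\cn)$. The coefficient of $\lambda^{-1}$ in \eqref{lax} gives
\begin{equation}\label{leading}
e_0(K)\sigma\cdot A_{\zbar}=A_z\,.
\end{equation}

Consider the following ordinary differential equation for $(\psi,F)\in\End(\lieg)\times\mathcal C$:
\begin{equation}\label{ode}
\psi'=2\psi(B+\ov B),\qquad F'=F\,a_\lambda(\sigma\cdot\ov B)-a_\lambda(B)\,F,
\end{equation}
where
\[
B=B(x,\psi,F)=\tfrac14(1-\psi)\cdot\bigl(A_z(x)+e_0(F)\sigma\cdot A_{\zbar}(x)\bigr).
\]
By \eqref{leading}, $B(x,\varphi(x),K(x))=A_z(x)$. Hence $(\varphi,K)$ is the solution of \eqref{ode} with initial value $(s_\rho,\gamma)$.

Suppose, on the other hand, that $(\psi,F)=(\eu^{2\rho\eta}\sigma,\chi_\eta(f))$ with $\eta\in\RR$. Then $e_0(F)\sigma=\chi_\eta(-1)\psi$ is a real involution commuting with $\psi$. It follows that $B$ lies in the $(-1)$-eigenspace of $\psi$ and satisfies \eqref{bc}. By Lemma \ref{le:key}, the right-hand side of \eqref{ode} is $([\kappa,\psi],[\kappa,F])$, where $\kappa=\kappa(x,\eta)\in\liek$ is smooth. As $\RR$ is compact, the equation $\eta'=[\kappa(x,\eta),\eta]$ has a solution $\eta:\rn\to\RR$ with $\eta(0)=\xi$. This gives a solution of \eqref{ode} with the same initial value $(s_\rho,\gamma)$.

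By uniqueness, $\varphi=\eu^{2\rho\eta}\sigma$ and $K=\chi_\eta(f)$ on $\rn$. Thus $u(x)=\exp_o(\rho\eta(x))\in\Sigma_\rho$, and \eqref{leading} is the free boundary condition \eqref{bc}. Both statements hold at $\infty$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
A harmonic sphere is determined by its restriction to $D$. So, by Propositions \ref{pr:extend} and \ref{pr:converse}, the discs in question correspond to the harmonic spheres with $u(0)=p_\rho$ which satisfy \eqref{real}.

By \eqref{symmetries} and Lemma \ref{le:twist}, the formula $\Phi=\delta\#\Psi$ gives a bijection from the extended solutions $\Psi$ of harmonic spheres $v$ with $v(0)=p_{\pi/2}$ to those of harmonic spheres $u$ with $u(0)=p_\rho$. By \eqref{dagger},
\[
\gamma\#\Phi^\dagger=(\delta^2\delta^\dagger)\#\Psi^\dagger=\delta\#\Psi^\dagger .
\]
Hence \eqref{real} holds if and only if $\Psi=\Psi^\dagger$, which is equivalent to \eqref{mirror}.
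\end{proof}

\section{The area of the discs}\label{sec:area}

Fix a harmonic sphere $v$ satisfying \eqref{mirror}, with extended solution $\Psi$. Let $u_\rho:S^2\to N$ be the harmonic map with extended solution $\Phi=\delta_\rho\#\Psi$. By Theorem \ref{th:iwasawa}, this is a smooth family with $u_{\pi/2}=v$. Its members are critical points of the energy, so they all have energy $E(v)$. Let $\mathcal E(\rho)$ be the energy of $u_\rho|_D$.

For $\rho\ne\pi/2$, the equation $\varphi(x)=\eu^{2\rho\eta(x)}\sigma$ determines $\eta$ as a smooth function of $\rho$ and $x\in\pa D$. The outward normal derivative of $u_\rho$ on the real axis is $A_y$, and there $\pa u_\rho/\pa\rho$ is $\eta$ plus a vector tangent to $\Sigma_\rho$. So the first variation formula gives
\begin{equation}\label{first-var}
\mathcal E'(\rho)=\int_\rn(A_y,\eta)\,\dd x .
\end{equation}

\begin{lemma}\label{le:area}
We have $\mathcal E(\rho)=\frac12E(v)-\mathcal E'(\pi/2)\cos\rho$.
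\end{lemma}

\begin{proof}
Let $\rho\neq\pi/2$. By \eqref{real}, $\gamma^{-1}\Phi=\Phi^\dagger L$, with $L=L_0(1+\lambda\ell+\cdots)$ holomorphic near $\lambda=0$. Let $A^\dagger$ be the form belonging to $\Phi^\dagger$. The coefficients of $\lambda^{-1}\dd z$ and $\lambda\,\dd\zbar$ in \eqref{gauge} give
\[
A^\dagger_z=L_0\cdot A_z\,,\qquad A^\dagger_{\zbar}=L_0\cdot\bigl(A_{\zbar}+\pa_{\zbar}\ell+[A_{\zbar},\ell]\bigr).
\]
Using \eqref{harmonic}, we deduce that
\begin{equation}\label{exact}
(A^\dagger_z,A^\dagger_{\zbar})-(A_z,A_{\zbar})=\pa_{\zbar}(A_z,\ell).
\end{equation}
On the real axis, $L=\chi_\eta(1/f)$ by \eqref{boundary}. Since $f(\lambda)/f(0)=1+4\ii\lambda\cot\rho+\cdots$, we have $\ell=-4\cot\rho\;\eta$ there. Also $(A_z,\eta)=-\frac{\ii}{2}(A_y,\eta)$, because $A_x\in\lieg_1$.

The integral of $2(A^\dagger_z,A^\dagger_{\zbar})$ over $D$ is the energy of $u_\rho$ on the lower half-sphere, namely $E(v)-\mathcal E(\rho)$. The form $(A_z,\ell)\,\dd z$ is smooth on $D$, so \eqref{exact}, Stokes' theorem and \eqref{first-var} yield
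\[
E(v)-2\mathcal E(\rho)=\frac1{\ii}\int_\rn(A_z,\ell)\,\dd x=2\cot\rho\;\mathcal E'(\rho).
\]
Thus $\bigl(\mathcal E-\frac12E(v)\bigr)/\cos\rho$ is constant on each side of $\pi/2$. Since $\mathcal E$ is smooth, both constants are $-\mathcal E'(\pi/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
Lemma \ref{le:area} gives the required formula, with
\begin{equation}\label{alpha-beta}
\alpha=\lim_{\rho\to\pi}\mathcal E(\rho)=\tfrac12E(v)+\mathcal E'(\pi/2),\qquad
\beta=\lim_{\rho\to0}\mathcal E(\rho)=\tfrac12E(v)-\mathcal E'(\pi/2).
\end{equation}
Let $\rho_k\to0$. We apply the bubble tree theorem \cite{parker} to the harmonic spheres $u_{\rho_k}$. After passing to a subsequence, it provides finitely many non-constant harmonic spheres $w_i$, finite sets $S_i\subset S^2$ and M\"obius transformations $m_{ik}$ with the following properties:
\begin{enumerate}
\item[(a)] $u_{\rho_k}\circ m_{ik}\to w_i$ smoothly on compact subsets of $S^2\setminus S_i$;
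\item[(b)] for any compact sets $K_i\subset S^2\setminus S_i$, the sets $m_{ik}(K_i)$ are disjoint for large $k$;
\item[(c)] $\sum_iE(w_i)=E(v)$.
\end{enumerate}
We may assume that, for each $i$, the circles $m_{ik}^{-1}(\pa D)$ converge to a circle or a point. Now $\Sigma_{\rho_k}$ shrinks to a point. If the limit were a circle, $w_i$ would be constant on it, which is impossible for a branched conformal immersion. So, along a further subsequence, each disc $m_{ik}^{-1}(D)$ either shrinks to a point or fills the complement of a point. By (a)--(c),
\begin{equation}\label{beta-sum}
\beta=\sum_{i\in I}E(w_i),
\end{equation}
where $I$ is the set of indices of the second kind.

As $\rho\to\pi$, the involutions $\eu^{2\rho\eta}\sigma$ tend to $\sigma$, so the connected set $\Sigma_\rho$ again shrinks to a point. Hence the same argument applies to $\alpha$.
\end{proof}

\section{Discs in the matrix ball}\label{sec:ball}

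\subsection{The Grassmannian}
Let $N=G_n(\cn^{2n})$, with $(X,Y)=-\tr XY$ on $\mathfrak{su}(2n)$. In this section we work with $2n\times2n$ matrices. We represent a subspace $S$ by the Hermitian involution $\varphi$ which is $+1$ on $S$ and $-1$ on $S^\perp$. Extended solutions are lifted to $\mathrm{SL}(2n,\cn)$ by solving \eqref{ext} there; the loop $\delta$ also lifts, and \eqref{twist} and \eqref{dress} continue to hold. We take $o$ to be the involution $J$, where
\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\xi=\frac12\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Each $\eta\in\RR$ anticommutes with $J$ and has $(2\eta)^2=-1$. The points of $\Sigma_\rho$ are
\begin{equation}\label{Gr-Sigma}
\varphi=\eu^{2\rho\eta}J=\cos\rho\;J+2\sin\rho\;\eta J;
\end{equation}
these are the graphs of the matrices in $\tan(\rho/2)\,\mathrm U(n)$. Here $\eta$ depends smoothly on $(\rho,\varphi)$ for all $\rho$, so \eqref{first-var} holds at $\rho=\pi/2$ as well. The eigenvalues of $\frac12(J\varphi+\varphi J)$ are the cosines of twice the principal angles between $S$ and $o$. Hence
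\[
\mathcal B_\rho=\bigl\{\varphi:\tfrac12(J\varphi+\varphi J)\ge\cos\rho\bigr\}.
\]
We keep the notation of \S\ref{sec:area}.

\begin{lemma}\label{le:beta0}
If $u_\rho(D)\subset\mathcal B_\rho$ for one $\rho\in(0,\pi/2)$, then $\beta=0$.
\end{lemma}

\begin{proof}
For any $\rho\in(0,\pi/2)$, let $\varphi$ represent $u_\rho$, and let $\mu_\rho(z)$ be the least eigenvalue of the Hermitian part of the unitary matrix $w=J\varphi(z)$. Then $\mu_\rho=\cos\rho$ on $\pa D$. We claim that, if $\mu_\rho>0$ on $D$, then $\mu_\rho\ge\cos\rho$ on $D$.

Suppose not, and let $\zeta$ be a conformal map from $D$ to the unit disc. For small $t>0$, the function $\mu_\rho-t|\zeta|^2$ has an interior minimum $z_0$. Choose a unit eigenvector $e$ of $w(z_0)$ whose eigenvalue has real part $\mu_\rho(z_0)$. The function $k=\operatorname{Re}\langle we,e\rangle$ is at least $\mu_\rho$, with equality at $z_0$, so $k-t|\zeta|^2$ also has a minimum at $z_0$. But harmonicity gives $\Delta w=4w(A_x^2+A_y^2)$, so
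\[
\Delta k(z_0)=-4\mu_\rho(z_0)\bigl(|A_xe|^2+|A_ye|^2\bigr)\le0 .
\]
This contradiction proves the claim.

The set of $\rho\in(0,\pi/2)$ with $u_\rho(D)\subset\mathcal B_\rho$ is closed, and by the claim it is open. So it is the whole interval, and $u_\rho\to o$ uniformly on $D$ as $\rho\to0$. The set $I$ in \eqref{beta-sum} is therefore empty.
\end{proof}

\subsection{Discs with $\beta=0$}
We use the Grassmannian model \cite{pressley-segal,segal}. Put $\HH_+=\cn^{2n}[[\lambda]]$. The map $\Gamma\mapsto\Gamma\HH_+$ is a bijection from the Laurent polynomial loops in $\mathrm U(2n)$ with $\Gamma(1)=1$ to the $\lambda$-invariant subspaces which lie between $\lambda^m\HH_+$ and $\lambda^{-m}\HH_+$ for some $m$. By \cite{uhlenbeck}, the extended solution \eqref{ext} of a harmonic sphere is a Laurent polynomial in $\lambda$.

\begin{proposition}\label{pr:one-uniton}
Suppose that $\beta=0$. Then each $u_\rho$ has the form $\varphi=C\,\Pi$, where $C\in\mathrm U(2n)$ is constant and $\Pi$ is the Hermitian involution of a holomorphic subbundle of $S^2\times\cn^{2n}$.
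\end{proposition}

\begin{proof}
Choose $m$ such that $\lambda^m\HH_+\subset\Psi\HH_+\subset\lambda^{-m}\HH_+$. Identify $\lambda^{-m}\HH_+/\lambda^m\HH_+$ with the subspace $V=\sum_{j=-m}^{m-1}\lambda^j\cn^{2n}$ of $L^2(S^1,\cn^{2n})$, and let $W(z)\subset V$ be the image of $\Psi(z)\HH_+$. By \eqref{ext}, $W$ is a holomorphic subbundle of $S^2\times V$ whose second fundamental form has squared norm $\tr A_zA_z^*$. So the degree $d$ of $\det W^*$ is given by
\begin{equation}\label{degree}
\pi d=\int_\cn\tr A_zA_z^*\;\dd x\,\dd y=\tfrac12E(v).
\end{equation}
Here, and in steps (a) and (b), $A$ and $\eta$ refer to $v$.

\smallskip
(a) \emph{A winding number.} For $x\in\rn$, define an operator on $L^2$ by
\[
(T_xa)(\lambda)=\lambda^{-1}Jv(x)\,a(-1/\lambda),
\]
and put $T=T_0$. By \eqref{Gr-Sigma}, $Jv(x)=-2\eta(x)$. Hence $T_x$ is a unitary involution which interchanges $\lambda^j\cn^{2n}$ and $\lambda^{-1-j}\cn^{2n}$. From $\Psi(x,\lambda)=J\Psi(x,1/\lambda)J$ and \eqref{twist}, we obtain $T\Psi(x)=\Psi(x)T_x$. It follows that $TW(x)=V\ominus W(x)$. So, with $V_\pm$ the $(\pm1)$-eigenspaces of $T$ on $V$, the space $W(x)$ is the graph of a unitary map $U(x):V_+\to V_-$.

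Let $Q$ be the Hermitian involution of $W(x)$ in $V$. Then
\[
Q=\begin{pmatrix}0&U^*\\U&0\end{pmatrix},\qquad\text{so that}\qquad\tr(TQQ')=2\tr(U^{-1}U').
\]
Let $Q_0$ be $+1$ on the non-negative powers of $\lambda$ and $-1$ on the negative ones. The operator $\Psi Q_0\Psi^{-1}$ equals $Q$ on $V$ and is constant on $V^\perp$. Hence
\[
\tr(TQQ')=\tr\bigl(T_xQ_0[a_\lambda(A_z),Q_0]\bigr).
\]
For $e\in\cn^{2n}$, the operator $Q_0[a_\lambda(A_z),Q_0]$ sends $e$ to $2\lambda^{-1}A_ze$ and $\lambda^{-1}e$ to $2A_{\zbar}e$; it kills the other powers of $\lambda$. So the trace is
\[
2\tr\bigl(Jv(A_{\zbar}-A_z)\bigr)=4\ii\,(A_y,\eta).
\]
By \eqref{first-var}, the winding number of $\det U$ around $\pa D$ is $\mathcal E'(\pi/2)/\pi$. Since $\beta=0$, equations \eqref{alpha-beta} and \eqref{degree} show that it equals $d$.

\smallskip
(b) \emph{Positivity.} The determinants of the two projections $W\to V_\pm$ are holomorphic sections of $\det W^*$. Each has $d$ zeros on $S^2$, none of them on $\pa D$. If $d_\pm$ of these zeros lie in $D$, the winding number of $\det U$ is $d_--d_+$. By (a), $d_+=0$. Thus, for all $z\in D$, the space $W(z)$ is the graph of a map $U(z)$ which depends holomorphically on $z$. By the maximum principle, $\|U\|\le1$.

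It follows that the Hermitian form $H(a,b)=\langle Ta,b\rangle$ is positive semidefinite on $W(z)$. Its kernel there is the graph of $U(z)$ over $\{e:|U(z)e|=|e|\}$. If $|Ue|=|e|$ at an interior point of $D$, then $Ue$ is constant. So this kernel is a subspace $W_0$ which is the same for all interior points $z$.

The definition of $T$ gives $H(\lambda a,b)=-H(a,\lambda b)$. Hence multiplication by $\lambda$ preserves $W_0$, and induces an operator on $W(z)/W_0$ which is skew-Hermitian for a positive definite form. It is also nilpotent, so it is zero. Thus
\begin{equation}\label{sandwich}
\lambda W(z)\subset W_0\subset W(z)
\end{equation}
in the interior of $D$, and so on all of $S^2$.

\smallskip
(c) \emph{Conclusion.} Let $\mathcal W_0$ be the inverse image of $W_0$ in $\lambda^{-m}\HH_+$, and write $\lambda^{-1}\delta\mathcal W_0=\Gamma\HH_+$ with $\Gamma$ a unitary loop as above. Since $\Phi\HH_+=\delta\Psi\HH_+$, equation \eqref{sandwich} gives
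\[
\lambda\HH_+\subset\Gamma^{-1}\Phi\HH_+\subset\HH_+\,.
\]
Hence $\Gamma^{-1}\Phi=P+\lambda(1-P)$, where $P$ is the orthogonal projection onto a holomorphic subbundle. Putting $\lambda=-1$ gives the result, with $C=\varphi(0)\Gamma(-1)$ and $\Pi=2P-1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:ball}}
Let $u$ be a free boundary disc in $\mathcal B_\rho$, normalized by $u(0)=p_\rho$. Let $\varphi$ be its involution and $S$ the corresponding subbundle. By Theorem \ref{th:main}(ii), Lemma \ref{le:beta0} and Proposition \ref{pr:one-uniton}, we have $\varphi=C\Pi$.

Write $A_z=A'+A''$, with $A':S\to S^\perp$ and $A'':S^\perp\to S$. Since $\Pi$ comes from a holomorphic subbundle and $A=\frac12\Pi\,\dd\Pi$, we have $\Pi=-1$ on $\Ima A_z$ and $\Pi=1$ on $\Ima A_z^*$. As $C=\varphi\Pi$, it follows that
\begin{equation}\label{eigen}
C=1\ \text{ on }\ \Ima A'+\Ima A'^*,\qquad C=-1\ \text{ on }\ \Ima A''+\Ima A''^*.
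\end{equation}
For $x\in\rn$, put $F_x=\Ima A'(x)+\Ima A'(x)^*$, and let $F$ be the span of all the $F_x$.

We show that $J$ preserves $F$. Put $\iota=2\eta(x)\varphi(x)$; this is an involution which anticommutes with $\varphi(x)$. Condition \eqref{bc} reads $\iota A_z\iota=A_{\zbar}=-A_z^*$, whence $\iota A'\iota=-A'^*$. So $F_x$ is invariant under $\iota$ and $\varphi(x)$, and thus under $J=\cos\rho\;\varphi(x)-\sin\rho\;\iota$.

Next we show that $\varphi$ preserves $F$. By \eqref{eigen}, at points of $\rn$ the operators $A''$ and $A''^*$ vanish on $F$, while $A'$ and $A'^*$ have values in $F$. Since $\pa_x\varphi$ is a linear combination of these four operators, $\varphi(x)-\varphi(x_1)$ preserves $F$ for all $x,x_1\in\rn$. As $\varphi(x_1)$ preserves $F_{x_1}$, it follows that $\varphi(x)$ preserves $F$. Since $C=1$ on $F$, the same is true of $\Pi(x)$. By holomorphicity, $\Pi(z)$ preserves $F$ for all $z$, and hence so does $\varphi(z)$.

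Thus $S=(S\cap F)\oplus(S\cap F^\perp)$. The first summand is holomorphic, because $\varphi=\Pi$ on $F$. The restriction of $A'$ to $F^\perp$ is holomorphic in the sense of \eqref{harmonic} and vanishes on $\rn$. It is therefore zero, and the second summand is antiholomorphic. Since $F$ is $J$-invariant, we can choose unitary bases of the two eigenspaces of $J$ in which $Z$ is the direct sum of a holomorphic and an antiholomorphic matrix. On $\pa D$, the matrix $\cot(\rho/2)Z$ is unitary, so both blocks are square. Since $u$ extends to $S^2$, they are rational in $z$ and $\zbar$, respectively. This gives \eqref{BP}.

Conversely, a map \eqref{BP} takes values in a totally geodesic product of two Grassmannians, and its two components are holomorphic and antiholomorphic. So it is harmonic, and it lies in $\mathcal B_\rho$ by the maximum principle. At $Z\in\Sigma_\rho$, the metric is a multiple of the Euclidean metric on matrices, and $T_Z\Sigma_\rho=Z\,\mathfrak u(n)$. Along $\rn$, the matrix $Z^{-1}\pa_xZ$ is skew-Hermitian. The Cauchy--Riemann equations for each block then show that $Z^{-1}\pa_yZ$ is Hermitian, which is the free boundary condition.\qed

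\subsection{Examples}

\begin{example}
Harmonic spheres in $G_n(\cn^{2n})$ have energy in $2\pi\mathbb Z$, by the calculation in \eqref{degree}. So Theorem \ref{th:main}(iii) shows that every free boundary disc for $\Sigma_\rho$ has area
\[
2\pi\bigl(a\sin^2(\rho/2)+b\cos^2(\rho/2)\bigr)
\]
for some non-negative integers $a$ and $b$. When $n\ge2$, all these values occur: with $\zeta=(z-\ii)/(z+\ii)$, take $Z=\tan(\rho/2)\diag(\zeta^a,\zeta^{-b},1,\dots,1)$.
\end{example}

\begin{example}\label{ex:principal}
Let $\tau:\mathrm{Sp}(1)\to\mathrm U(2n)$ be the irreducible representation, and regard $S^2$ as the set of unit imaginary quaternions. Since $\tau(-1)=-1$, the formula $v(\omega)=-\ii\,\tau(\omega)$ defines a totally geodesic map $S^2\to G_n(\cn^{2n})$. Fix $\omega_0\in S^2$ and take $J=v(\omega_0)$. Then
\[
-Jv(\omega)J=v(-\omega_0\,\omega\,\omega_0^{-1}),
\]
and $\omega\mapsto-\omega_0\omega\omega_0^{-1}$ is the reflection in the equator orthogonal to $\omega_0$. So $v$ satisfies \eqref{mirror}, for suitable choices of coordinate and basis.

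Here $A_z$ is the image under $\dd\tau$ of a non-zero nilpotent element of $\mathfrak{sl}(2,\cn)$, so $A_z^{2n-1}\ne0$. By \eqref{Az-dress}, the same holds for every $u_\rho$. The maps \eqref{BP} have $A_z^2=0$. Thus, for $n\ge2$, the hypothesis in Theorem \ref{th:ball} that the disc lies in the ball cannot be dropped.
\end{example}

\begin{remark}
Return to a general $N$. Suppose that $\lieg$ has a faithful unitary representation in which $\sigma$ is conjugation by a Hermitian involution and $\xi$ has eigenvalues $\pm\ii/2$; for a sphere, a Clifford module will do. Then $N$ maps totally geodesically into some $G_n(\cn^{2n})$. By Lemma \ref{le:tangent}(i), this map takes free boundary discs to free boundary discs, so Theorem \ref{th:ball} describes those whose image lies in $\mathcal B_\rho$. Theorem \ref{th:main} needs no such representation, but we have not proved an analogue of Theorem \ref{th:ball} for the exceptional spaces.
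\end{remark}

\end{document}
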